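# Adaptive Control Without Loss of Performance: Separation Under Martingale Drift and Construction of Adaptive Control Lyapunov Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove a separation principle for nonlinear systems that depend linearly on an unknown parameter in a Hilbert space. Suppose that a gain-scheduled controller, which reads the parameter at its event times, meets a performance bound whenever the parameter drifts as a martingale. Then a certainty-equivalence controller with a randomized identifier meets the same bound, up to an arbitrarily small loss, without reading the parameter. No matching, growth, excitation or observability condition is needed.

The smooth counterpart of this principle is explicit. The Hopf–Lax transform turns every smooth family of control Lyapunov functions that is semiconcave in the parameter into an adaptive control Lyapunov function. Conversely, every adaptive control Lyapunov function yields a semiconcave family. The resulting gradient law keeps the nominal exponential rate and gives input-to-state stability, with constants that do not depend on the number of parameters.

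## 1. Introduction

A basic question of adaptive control is how much of the performance of a known-parameter controller survives when the parameter is unknown. For nonlinear plants, the classical answers require matching conditions, growth conditions or triangular structure [14,19,20]. Krstic and Kokotovic [15] reduced Lyapunov-based design to finding an adaptive Control Lyapunov Function (aCLF). This is a CLF for a modified system that depends on the aCLF itself, which makes it hard to construct. Lopez and Slotine [16] avoid it by rescaling the adaptation gain, in an analysis that needs the scale to stay above a positive constant. They leave open how the existence of an aCLF relates to stabilizability for each parameter value.

The regulation-triggered schemes of [10,11] take another route. With the Batch Least-Squares Identifier (BaLSI) of Karafyllis, Kontorinaki and Krstic [10], any nominal feedback can be used, and its exponential rate is retained without excitation. That analysis excludes disturbances and parameter variation, and its overshoot bound is exponential in the number of parameters. Sensitivity to modeling and measurement errors is listed in [10] as an open issue.

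Later work has obtained robustness in particular settings: strict-feedback systems [9], discrete-time systems with uniformly robust nominal controllers [8], and Lipschitz systems under predictive control [12]. The nonparametric theory of [4] treats matched uncertainty. Minimax adaptive control [6,18,21] seeks the best possible bound, but it leads to dynamic programming over information states.

We study systems of the form

$$\dot x=f(x,u)+g(x,u)\theta+d,\qquad x\in\mathbb R^n,\ u\in\mathbb R^m,\ \theta\in\Theta\subseteq H. \tag{1.1}$$

Here $H$ is a real Hilbert space of any dimension, $\Theta$ is non-empty, closed and convex, and $d$ is a disturbance. The maps $f$ and $g$ are locally Lipschitz, and $g(x,u)$ is a bounded linear map from $H$ to $\mathbb R^n$. We establish the following facts.

(i) Against martingale drift, adaptive and gain-scheduled controllers achieve the same performance bounds, for any criterion on the state and input trajectories. The minimax adaptive problem thus reduces to a problem with full information. The bounds apply in particular to constant parameters.

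(ii) If $V(\vartheta,\cdot)$ is a smooth family of CLFs whose Hessian in $\vartheta$ is bounded above, then for large $\lambda$
$$V_a(\hat\theta,x)=\max_{\vartheta}\Big(V(\vartheta,x)-\frac\lambda2|\vartheta-\hat\theta|^2\Big) \tag{1.2}$$
is an aCLF. Conversely, every aCLF yields a semiconcave, possibly nonsmooth, family.

(iii) Stabilizability for each parameter value does not imply the existence of an aCLF.

(iv) Applied to the logarithm of a Lyapunov function, (1.2) gives a locally Lipschitz controller that keeps the nominal exponential rate. For bounded $\Theta$ it gives Input-to-State Stability (ISS) without a residual term, also under slow parameter variation. The constants do not depend on $\dim H$.

The reason for (ii) is short. The maximizer $\bar\theta$ in (1.2) satisfies
$$\bar\theta=\hat\theta+\lambda^{-1}\partial_{\hat\theta}V_a,\qquad \partial_xV_a=\partial_xV(\bar\theta,x).$$
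The first expression is exactly the parameter of the modified system in [15]. So that system is the nominal system at $\bar\theta$. Semiconcavity is also what makes $V$ tolerate zero-mean jumps of the parameter, which links (ii) with (i).

Several ingredients come from earlier work. Worst-case estimates were used in [6,18], where the maximized function contains the full cost-to-come. Non-quadratic adaptation potentials appear in [3], and normalization by a Lyapunov function in [19,20]. Posterior martingales are central to games with incomplete information [1,5]. The proof of (i) also uses pathwise forms of martingale inequalities [2], the idea of defensive forecasting [22], and control with a guide [13]. To our knowledge, facts (i)–(iv) are new.

Section 2 defines the controllers and the assumptions, and Section 3 describes two identifiers. The results are stated in Section 4, illustrated in Section 5 and proved in Section 6. Section 7 lists what remains open.

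**Notation.**

* $|\cdot|$ is the norm of a vector or operator, $\|\cdot\|$ is the $L^2$ norm, a prime denotes transposition, and $g^*$ is the adjoint of $g$.
* $\partial_xV$ is a row vector. $\partial_\theta V$ and $\partial_\theta^2V$ are the gradient and Hessian in the parameter argument. Operators are compared as quadratic forms.
* A function of $\vartheta$ is *$\lambda$-semiconcave* if subtracting $\frac\lambda2|\vartheta|^2$ makes it concave.
* Differentiability on $\Theta$ means differentiability on an open set containing $\Theta$.

## 2. Problem Formulation and Assumptions

Fix the initial state $x_0$ and an initial guess $\hat\theta_0\in H$.

**Controllers.** At each event time $0=\tau_0<\tau_1<\cdots$ the controller selects a *mode*, possibly at random from a finite list. A mode is a causal rule that determines, from the measured state, the input and the next event time. For every constant parameter and every locally square integrable $d$, it must give a unique solution up to a finite next event, with a bounded measurable input. A typical mode applies a feedback law until a Lyapunov function crosses a threshold or a timer expires, as in [10].

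The parameter equals $\theta_{i+1}$ on $[\tau_i,\tau_{i+1})$, and $\theta_0$ is its value before time zero. An *adaptive* controller selects modes using the past of $(x,u)$ and its own earlier draws. A *scheduled* controller may also use, at time $\tau_i$, the readings $\theta_0,\dots,\theta_i$.

**Environments.** Once the mode at $\tau_i$ is selected, the environment, which knows the whole past, draws one of finitely many *moves*. A move specifies $\theta_{i+1}\in\Theta$, the disturbance, and whether the play continues or ends at some $\tau\in[\tau_i,\tau_{i+1}]$. The conditional mean of $\theta_{i+1}$ must be $\theta_i$. Each environment makes a bounded number of moves, so all expectations are finite sums. Constant parameters with arbitrary disturbances are included. We write
$$Q=\sum_i|\theta_{i+1}-\theta_i|^2 .$$

**Performance.** Let $\Phi$ be any real function of the *record*, which consists of $(x,u)$ and the event times up to time $\tau$. Let $w(t,x)\ge0$ be continuous, and let $\lambda\ge0$. A controller *achieves* $(C,\lambda)$ if, for all $\theta_0\in\Theta$ and all environments,

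$$E\Big[\Phi-\int_0^\tau w|d|^2dt\Big]\le C+\frac\lambda2\Big(|\theta_0-\hat\theta_0|^2+EQ\Big). \tag{2.1}$$

The choice $\Phi=\int_0^\tau|q(x,u)|^2dt$, $w=\gamma^2$ expresses an $L^2$ gain. The choice $\Phi=\sup_{t\le\tau}\phi(t,x(t))$ can express overshoot or decay rate.

We also consider controllers *with current reading*. These are deterministic causal rules that compute $u(t)$ from $x$ and $\theta$ on $[0,t]$. They must give a unique global solution, with locally bounded measurable input, whenever $\theta$ and $d$ are piecewise constant. Against them, each move fixes the new parameter, a constant disturbance, and the time of the next move or of the end of the play. The martingale condition and (2.1) are unchanged.

**Lyapunov assumptions.** The following are used only for the explicit design. They concern a $C^2$ function $V:\Theta\times\mathbb R^n\to\mathbb R_+$ and a locally Lipschitz feedback $k(\vartheta,x)$.

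**(H1)** *There are $\sigma>0$ and a continuous non-decreasing $\gamma$ with $\gamma(0)=0$ such that, for all $\vartheta\in\Theta$, $x$, $d$ and $u=k(\vartheta,x)$,*
$$\partial_xV(\vartheta,x)\big(f(x,u)+g(x,u)\vartheta+d\big)\le-2\sigma V(\vartheta,x)+\gamma(|d|). \tag{2.2}$$

**(H2)** *Each $V(\vartheta,\cdot)$ is positive definite and radially unbounded, and $\partial_xV$ and $k$ are bounded on bounded sets.*

**(H3)** *There is a non-decreasing function $L$ such that*
$$|\partial_\theta V|\le L(|\vartheta|)\,V,\qquad \partial_\theta^2V\le L(|\vartheta|)\,V\,I. \tag{2.3}$$

Assumption (H3) does not involve $f$ or $g$. In finite dimension it holds, for example, for $V=x'P(\vartheta)x$ with $P$ positive definite and $C^2$.

## 3. Two Identifiers for a Certainty-Equivalence Adaptive Controller

**An event-triggered identifier.** Let $K$ be a scheduled controller. We run $K$ on a *virtual history* $\pi_i$, in which the trajectory is the measured one and the readings are replaced by estimates. For a piece $y$ of the trajectory $(x,u)$ that starts at an event, define the least-squares cost

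$$c(y,\vartheta)=\int w\,|\dot x-f(x,u)-g(x,u)\vartheta|^2dt. \tag{3.1}$$

Section 6 attaches to each virtual history $\pi$ a quadratic function $G_\pi$ with Hessian $\lambda I$. Its value at $\vartheta$ bounds the remaining payoff if the parameter is $\vartheta$. Let $\pi_\xi$ be the extension of $\pi_i$ by the new piece $y$, the reading $\xi$ and the response of $K$. The next estimate $\xi$ is drawn from a finitely supported distribution such that

$$E\,G_{\pi_\xi}(\vartheta)\le G_{\pi_i}(\vartheta)+c(y,\vartheta)+\delta_{i+1}\big(1+|\vartheta-\hat\theta_0|^2\big)\quad\text{for all }\vartheta\in\Theta. \tag{3.2}$$

Here $\delta_i>0$ is a summable sequence. The main step of the proof is to show that such a distribution always exists.

**A continuous identifier.** Let $U(t,\vartheta,x)$ and $\psi(\vartheta)$ be $C^2$, with $\partial_\theta^2U\le\nabla^2\psi-\mu I$ on $\Theta$ for some $\mu>0$. The controller has a state $\eta\in H$ and is given by

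$$F(\vartheta)=U(t,\vartheta,x)-\psi(\vartheta)+\langle\eta,\vartheta\rangle,\qquad \bar\theta=\arg\max_{\Theta}F, \tag{3.3}$$

$$u=k(\bar\theta,x),\qquad b=g(x,u)^*\partial_xU(t,\bar\theta,x)',\qquad \dot\eta=b-(1+|b|)\nabla F(\bar\theta). \tag{3.4}$$

The maximization is strongly concave. The last term in (3.4) vanishes when $\bar\theta$ is an interior point of $\Theta$. The analysis uses

$$W=U(t,\theta,x)+F(\bar\theta)-F(\theta).$$

**Lemma 3.1:** *The controller (3.3), (3.4) is locally Lipschitz, and for every $\theta\in\Theta$*
$$\frac\mu2|\bar\theta-\theta|^2\le W-U(t,\theta,x)\le\frac1{2\mu}|\nabla F(\theta)|^2. \tag{3.5}$$
*If $\theta(\cdot)$ is absolutely continuous with values in $\Theta$, then almost everywhere along solutions*
$$\dot W\le\partial_tU(t,\bar\theta,x)+\partial_xU(t,\bar\theta,x)\big(f+g\bar\theta+d\big)+\langle\nabla\psi(\theta)-\eta,\dot\theta\rangle. \tag{3.6}$$

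**Remark 3.2:** For constant $\theta$, (3.6) says that $W$ inherits the dissipation inequalities of the nominal loop. If $\psi=\frac\lambda2|\cdot|^2$, then $W$ is quadratic in $\theta$ with Hessian $\lambda I$. A zero-mean jump therefore raises $EW$ by exactly $\frac\lambda2E|\theta_{i+1}-\theta_i|^2$, as in (2.1). Thus $W$ is the smooth counterpart of $G_\pi$.

## 4. Statements of the Main Results

We begin with the separation principle.

**Theorem 4.1:** *Let $\Theta$ have non-empty interior, and let $\Phi$ and $w$ be arbitrary. Suppose that a scheduled controller $K$ achieves $(C,\lambda)$. Then for every $\varepsilon>0$ there is an adaptive controller that achieves $(C+\varepsilon,\lambda+\varepsilon)$, and $(C+\varepsilon,\lambda)$ if $\Theta$ is bounded. It uses only modes that $K$ issues when its readings are replaced by estimates.*

*Consequently, the sets of pairs achievable by scheduled and by adaptive controllers have the same closure.*

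**Remarks on Theorem 4.1:** **(a)** Let $\mathcal V(\vartheta)$ be the minimax value of $E[\Phi-\int w|d|^2dt-\frac\lambda2Q]$ for scheduled controllers when $\theta_0=\vartheta$. For bounded $\Theta$, the infimum of the constants $C$ achievable adaptively is
$$\sup_{\vartheta\in\Theta}\Big(\mathcal V(\vartheta)-\frac\lambda2|\vartheta-\hat\theta_0|^2\Big).$$
This is again the transform (1.2).

**(b)** Any dwell time or input constraint of $K$ is retained.

**(c)** With a prescribed set of modes, randomization can be necessary. Take $\dot x=\theta u+d$, $x_0=0$, $\Theta=[-1,1]$, $w=1$ and $\lambda=0$, with modes that hold $u=\pm1$ for one time unit. Let $\Phi=x(1)$ if $\tau\ge1$, and $\Phi=-1$ otherwise. The payoff is at most $\theta_1u+\frac14$, so a scheduled controller achieves $C=\frac14$. A deterministic adaptive controller has $C\ge\frac54$.

In Theorem 4.1 the readings lag by one event, although events may be arbitrarily frequent. For Lipschitz plants, knowing the current value gives no advantage either.

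**Theorem 4.2:** *Let $\Theta$ have non-empty interior. Suppose that $f+g\vartheta$ and a continuous output $q(x,u)$ are Lipschitz in $x$ with a constant $L_0$ independent of $u$ and $\vartheta\in\Theta$, and that $|g|^2\le L_0(1+|q|^2)$. Let $\Phi=\int_0^\tau|q|^2dt$.*

*If a controller with current reading achieves $(C,\lambda)$ for $w=\gamma^2$, then for every $\varepsilon>0$ an adaptive controller achieves $(C+\varepsilon,\lambda+\varepsilon)$ for $w=\gamma^2+\varepsilon$. For constant $\theta$ and locally square integrable $d$, its events almost surely have no finite accumulation point.*

For the next result let $\Theta=H=\mathbb R^l$ and $d=0$. Call a continuous function of $(\vartheta,x)$ *proper* if it is positive definite in $x$ and radially unbounded in $x$ uniformly for bounded $\vartheta$.

A *CLF family* is a proper, locally Lipschitz $V$ with the following property. For each $\vartheta$ and $x\ne0$, the upper Dini derivative of $V(\vartheta,\cdot)$ along $f(x,u)+g(x,u)\vartheta$ is negative for some $u$.

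Following [15], an *aCLF with gain $1/\lambda$* is a proper $C^1$ function $V_a$ such that

$$\inf_u\ \partial_xV_a\Big(f(x,u)+g(x,u)\big(\hat\theta+\lambda^{-1}\partial_{\hat\theta}V_a\big)\Big)<0\quad\text{for all }\hat\theta\text{ and }x\ne0. \tag{4.1}$$

A matrix gain is covered by changing the inner product. We call $V_a$ *regular* if it is $C^2$ and $\partial^2_{\hat\theta}V_a>-\lambda I$.

**Theorem 4.3:** *Let $\lambda>0$.*

*(a) If $V$ is a $C^2$ CLF family with $\partial_\theta^2V\le\lambda_0I$ for some $\lambda_0<\lambda$, then (1.2) defines a regular aCLF with gain $1/\lambda$.*

*(b) If $V_a$ is any aCLF with gain $1/\lambda$, then*
$$V(\vartheta,x)=\min_{\hat\theta}\Big(V_a(\hat\theta,x)+\frac\lambda2|\vartheta-\hat\theta|^2\Big) \tag{4.2}$$
*is a CLF family that is $\lambda$-semiconcave in $\vartheta$. If $V_a$ is regular, then $V$ is $C^2$, $\partial_\theta^2V<\lambda I$, and (1.2) holds.*

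*Hence a regular aCLF exists if and only if there is a $C^2$ CLF family whose Hessian in the parameter is bounded above.*

It is enough to have $\partial_\theta^2V\le\omega(V)I$, where $\omega>0$ is $C^1$ and non-decreasing and $\int^\infty dv/\omega(v)=\infty$. Indeed, $\int_0^Vdv/\omega(v)$ is then a CLF family with Hessian at most $I$.

We now specialize (3.3), (3.4) under (H1)–(H3). Take $\mu=1$, any $r_0>0$, and

$$U=\ln\big(V(\vartheta,x)+r\big),\qquad r=r_0e^{-2\sigma t},\qquad \nabla^2\psi(\vartheta)\ge\big(L(|\vartheta|)+1\big)I\ \text{ on }\Theta, \tag{4.3}$$

with $\nabla\psi$ bounded on bounded sets. One may take $\psi=\Psi(|\vartheta|^2)$, with $\Psi$ smooth and convex and $2\Psi'(s^2)\ge L(s)+1$.

**Theorem 4.4:** *Consider (1.1) with (3.3), (3.4), (4.3), under (H1)–(H3).*

*(a) Let $\theta\in\Theta$ be constant and $d=0$; then (2.2) is needed only for $d=0$. For all $x_0$ and $\eta_0$, the solution exists for all $t\ge0$, the signals $\eta$ and $\bar\theta$ are bounded, and*
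$$V(\theta,x(t))\le M\big(V(\theta,x_0)+r_0\big)e^{-2\sigma t},\qquad M=\exp\Big(\tfrac12\big(L(|\theta|)+|\eta_0-\nabla\psi(\theta)|\big)^2\Big). \tag{4.4}$$

*(b) Suppose $|\vartheta|\le R$ on $\Theta$. Put $L=L(R)$, $\lambda=L+1$, $\psi=\frac\lambda2|\cdot|^2$, and take $\eta_0\in\lambda\Theta$. Let $\theta(\cdot)$ be locally absolutely continuous with values in $\Theta$, and let $d$ be measurable and locally bounded. Then the solution exists for all $t\ge0$, $|\eta|\le\lambda(R+1)$, and*
$$V(\theta(t),x(t))\le M e^{-\Lambda(0,t)}\big(V(\theta(0),x_0)+r_0\big)+M\int_0^te^{-\Lambda(s,t)}\gamma(|d(s)|)\,ds, \tag{4.5}$$
*where*
$$\Lambda(s,t)=2\sigma(t-s)-\rho\int_s^t|\dot\theta|,\qquad \rho=\lambda(2R+1),\qquad M=e^{(L+\rho)^2}.$$

**Remarks on Theorem 4.4:** **(a)** For constant $\theta$, (4.5) is an ISS estimate with the nominal rate. The controller uses no bound on $d$ and no derivative of $x$.

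**(b)** For $x_0\ne0$, the choice $r_0=V(\vartheta^\circ,x_0)$ with a fixed $\vartheta^\circ\in\Theta$ makes (4.4) a $KL$ estimate, as in [10].

**(c)** The scheme of [10] does not need (H3), so neither result contains the other. In return for (H3), Theorem 4.4 allows disturbances, drift and infinitely many parameters.

For linear plants the same controller also tolerates measurement errors. Bounds of the following type are known in discrete time [17].

**Corollary 4.5:** *Consider $\dot x=A(\theta)x+B(\theta)u+d$, with $A,B$ affine and $\Theta\subset\mathbb R^l$ compact and convex. Let $\sigma>0$, and suppose that $(A(\vartheta)+\sigma I,B(\vartheta))$ is stabilizable for all $\vartheta\in\Theta$. Then (H1)–(H3) hold with $V$ quadratic and $k$ linear in $x$.*

*There is $M'>0$ such that, if the controller of Theorem 4.4(b) is fed with $x+e$ in place of $x$, then*
$$|x(t)|\le M'e^{-\sigma t}\big(|x_0|+\sqrt{r_0}\big)+M'\int_0^te^{-\sigma(t-s)}\big(|d(s)|+|e(s)|\big)ds$$
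*for all constant $\theta\in\Theta$ and all measurable, locally bounded $d$ and $e$.*

## 5. The Wing-Rock Model and Two Further Examples

**Example 5.1 (wing rock).** The model studied in [10], with disturbances added, is
$$\dot x_1=x_2+d_1,\qquad \dot x_3=\mu_0(u-x_3)+d_3,$$
$$\dot x_2=\theta_1x_1+\theta_2x_2+(\theta_3|x_1|+\theta_4|x_2|)x_2+\theta_5x_3+d_2,$$
where $\mu_0>0$ and $\Theta=\mathbb R^4\times[\kappa_0,\infty)$ with $\kappa_0>0$. Given $\sigma>0$, put $a=2\sigma+1$ and
$$z_2=x_2+ax_1,\qquad V_2=\tfrac12(x_1^2+z_2^2),\qquad \beta=\tfrac12(a+1)^2(\theta_3^2x_1^2+\theta_4^2x_2^2),$$
$$\varphi=-\theta_5^{-1}\big((1+\theta_1)x_1+(\theta_2+a)x_2+(a+\beta)z_2\big),\qquad z_3=x_3-\varphi.$$

We have $|z_2(\theta_3|x_1|+\theta_4|x_2|)x_2|\le\beta z_2^2+2V_2$. For $d=0$ this gives $\dot V_2\le-4\sigma V_2+\theta_5z_2z_3$. Let $V=V_2+V_2^3+\frac12z_3^2$, and define $k$ so that, for $d=0$,
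$$\dot z_3=-(a+|\partial_x\varphi|^2)z_3-\theta_5z_2(1+3V_2^2).$$
Young's inequality gives (H1), with $\gamma(s)$ a multiple of $s^2+s^6$.

The function $\varphi$ is a cubic polynomial in $(x_1,x_2)$ without constant term. Hence $|\partial_\theta\varphi|^2+|\partial_\theta^2\varphi|^2$ is at most a multiple of $V_2+V_2^3$ on bounded subsets of $\Theta$, which gives (H3).

Theorem 4.4 therefore applies: part (a) on $\Theta$, and part (b) on any compact convex subset. The controller needs six integrators ($\eta$ and $r$) and a strongly concave maximization in five variables. The implementation in [10] uses 46 integrators.

**Example 5.2 (an unknown function).** Consider $\dot x_1=x_2+\theta(x_1)$, $\dot x_2=u$. Let $\Theta=H$ consist of the functions in the Sobolev space $H^3(\mathbb R)$ that vanish at zero. Put
$$z=x_2+\vartheta(x_1)+\sigma x_1,\qquad V=\tfrac12(x_1^2+z^2),$$
$$k=-\Big(\frac{d\vartheta}{ds}(x_1)+\sigma\Big)\big(x_2+\vartheta(x_1)\big)-x_1-\sigma z.$$
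In the nominal loop, $\dot V=-2\sigma V$. Evaluation at $x_1$ is a functional on $H$ whose norm is at most a constant times $|x_1|$, so (H3) holds with constant $L$. Theorem 4.4(a) gives global regulation at the prescribed rate $\sigma$, with no bound on the unmatched function $\theta$.

**Example 5.3 (a stable plant with no aCLF).** Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Consider the following plant, in which $\theta\in\mathbb R$ and the input has no effect:

$$\dot x_1=x_1\big(-1+2\chi(x_1-1)\chi(x_1|x_2-x_3|)\big),\qquad \dot x_2=4\big(\chi(x_1)\theta-x_2\big),\qquad \dot x_3=4(x_2-x_3).$$

For each constant $\theta$, the origin is globally asymptotically and locally exponentially stable. Indeed, the system is linear and Hurwitz near the origin, and the solution converges once $x_1\le2$. If $x_1>2$ held forever, then $x_1=O(e^t)$ and $x_2-x_3=O((1+t)e^{-4t})$. This would give $\dot x_1=-x_1$ eventually, a contradiction.

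Now start from $x(0)=(e^5,0,0)$ and $\theta=0$. Let $\theta$ jump by $\pm e^{-i/2}$ at each integer time $i\ge0$, with arbitrary signs. While $x_1\ge2$, the response of $x_2-x_3$ to a unit jump is $4te^{-4t}$. So for $t\in[\frac14,1]$,
$$|x_2-x_3|(i+t)\ge4te^{-4t}e^{-i/2}\Big(1-\sum_{j\ge1}(4j+1)e^{-7j/2}\Big)\ge2e^{-4-i/2}.$$

Suppose $x_1(i)\ge e^{5+i/2}$. Since $\dot x_1\ge-x_1$, we have $x_1\ge e^{4+i/2}$ on $[i,i+1]$. Hence $\dot x_1=x_1$ on $[i+\frac14,i+1]$, and $x_1(i+1)\ge e^{1/2}x_1(i)$. By induction, $x_1(i)\to\infty$ for every choice of signs.

If an aCLF existed, Theorem 4.3(b) would give a proper, $\lambda$-semiconcave $V$ that does not increase between jumps. At time $i$, one of the two signs raises $V$ by at most $\frac\lambda2e^{-i}$. With those signs, $V$ and $\theta$ stay bounded, contradicting $x_1(i)\to\infty$. This proves fact (iii).

## 6. Proofs of Results

**Proof of Theorem 4.1:** A *history* $\pi$ lists the readings, the trajectory pieces and the draws of $K$ up to an event, and ends with the selection of a mode. Let $S(\pi)\in\mathbb R\cup\{+\infty\}$ be the supremum, over environments that take over at $\pi$, of the expected payoff under $K$. The payoff here is $\Phi$ minus the *future* penalties $\int w|d|^2dt$ and $\frac\lambda2|\theta_{i+1}-\theta_i|^2$.

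A piece $y$ that can occur in the current mode can occur with every $\vartheta\in\Theta$: take $d=\dot x-f-g\vartheta$. We may therefore describe a move by a pair $(\vartheta,y)$, where $y$ also records whether the play ends. Its disturbance penalty is $c(y,\vartheta)$, which is non-negative, continuous and convex in $\vartheta$.

If $y$ ends the play, let $S(\pi,\vartheta,y)$ be the value of $\Phi$. Otherwise, let it be the average of $S$ over the histories that $K$ forms next. Let $\zeta$ be the last reading in $\pi$. Concatenating environments shows that, for finitely many moves and probabilities $\mu_j>0$ with $\sum\mu_j\vartheta_j=\zeta$,

$$\sum_j\mu_j\Big(S(\pi,\vartheta_j,y_j)-c(y_j,\vartheta_j)-\frac\lambda2|\vartheta_j-\zeta|^2\Big)\le S(\pi). \tag{6.1}$$

The first claim turns this inequality for means into an inequality for every move.

**Claim 1:** *If $S(\pi)<\infty$ and $\zeta\in\operatorname{int}\Theta$, there is $p\in H$ such that the function*
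$$G_\pi(\vartheta)=S(\pi)+\langle p,\vartheta-\zeta\rangle+\frac\lambda2|\vartheta-\zeta|^2$$
*satisfies, for all moves,*
$$S(\pi,\vartheta,y)\le G_\pi(\vartheta)+c(y,\vartheta). \tag{6.2}$$

**Proof of Claim 1:** Put
$$Z(\vartheta)=\sup_y\big(S(\pi,\vartheta,y)-c(y,\vartheta)\big)-\frac\lambda2|\vartheta-\zeta|^2.$$
The moves that end the play at once show that $Z$ is bounded below on bounded sets. Hence the convex hull $\mathcal C$ of $\{(\vartheta,s)\in\Theta\times\mathbb R:s\le Z(\vartheta)\}$ has non-empty interior.

By (6.1), $\mathcal C$ contains no point $(\zeta,s)$ with $s>S(\pi)$. So $(\zeta,S(\pi))$ is not an interior point of $\mathcal C$, and there is $(v,\alpha)\ne0$ with
$$\langle v,\vartheta-\zeta\rangle+\alpha(s-S(\pi))\le0\quad\text{on }\mathcal C.$$
Letting $s\to-\infty$ gives $\alpha\ge0$. If $\alpha=0$, then $v=0$ because $\zeta$ is interior, which is impossible. Take $p=-v/\alpha$. ◁

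Fix one such $G_\pi$ for each history to which Claim 1 applies. Let $\pi$ be one of these histories, write $G=G_\pi$, and let $y$ be a piece after which the play continues. For $\xi\in\operatorname{int}\Theta$, let $\pi_\xi$ have the least value of $S$ among the histories that $K$ can form after the move $(\xi,y)$. By (6.2),

$$S(\pi_\xi)\le G(\xi)+c(y,\xi)<\infty, \tag{6.3}$$

so $G_{\pi_\xi}$ is defined. At time zero, take instead $G=C+\frac\lambda2|\cdot-\hat\theta_0|^2$ and $c=0$, and let $\xi$ be the initial reading. Then (6.3) follows from (2.1).

**Claim 2:** *For every $\delta>0$ there are finitely many $\xi_j\in\operatorname{int}\Theta$ and probabilities $\mu_j$ such that*
$$\sum_j\mu_jG_{\pi_{\xi_j}}(\vartheta)\le G(\vartheta)+c(y,\vartheta)+\delta\big(1+|\vartheta-\hat\theta_0|^2\big)\quad\text{for all }\vartheta\in\Theta.$$

**Proof of Claim 2:** Let $D_\xi(\vartheta)$ be $G_{\pi_\xi}(\vartheta)$ minus the right-hand side. The quadratic parts of $G_{\pi_\xi}$ and $G$ cancel. Hence $D_\xi$ is continuous and concave, and it tends to $-\infty$ as $|\vartheta|\to\infty$. The sets $\{\vartheta\in\Theta:D_\xi(\vartheta)\ge0\}$ are therefore weakly compact.

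We show that these sets have no common point. Fix $\vartheta\in\Theta$ and $\vartheta^\circ\in\operatorname{int}\Theta$, and let $\xi=(1-s)\vartheta+s\vartheta^\circ$ with $0<s<1$. Let $\Phi_0$ be the value of $\Phi$ on the record so far; it does not depend on $\xi$. Apply (6.2) at $\pi_\xi$ to the move that jumps to $\vartheta^\circ$ and ends the play at once. This gives $G_{\pi_\xi}(\vartheta^\circ)\ge\Phi_0$. Moreover,
$$(1-s)G_{\pi_\xi}(\vartheta)+sG_{\pi_\xi}(\vartheta^\circ)=S(\pi_\xi)+\frac\lambda2s(1-s)|\vartheta-\vartheta^\circ|^2.$$
Together with (6.3), this yields
$$\limsup_{s\to0}G_{\pi_\xi}(\vartheta)\le G(\vartheta)+c(y,\vartheta).$$
So $D_\xi(\vartheta)<0$ for small $s$.

By compactness, the sets belonging to finitely many $\xi_1,\dots,\xi_N$ already have no common point. As in [7], consider
$$\{v\in\mathbb R^N:\ \text{there is }\vartheta\in\Theta\text{ with }v_j\le D_{\xi_j}(\vartheta)\text{ for all }j\}.$$
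This set is convex and does not meet $\mathbb R^N_+$. A separating hyperplane gives probabilities $\mu_j$ with $\sum\mu_jD_{\xi_j}\le0$ on $\Theta$. ◁

At event $i$, the adaptive controller draws $\xi_j$ with probability $\mu_j$, using $\delta=\delta_i$. It sets $\pi_i=\pi_{\xi_j}$ and applies the last mode of $\pi_i$. This uses only the measured trajectory and the controller's own draws.

Consider any environment. Write $G_i=G_{\pi_i}$, and let $c_i$ be the true disturbance penalty in stage $i$, so that $c_i=c(y_i,\theta_{i+1})$. Put $R_i=\delta_i(1+|\theta_i-\hat\theta_0|^2)$. The following statements hold, with expectations conditional on the past.

* The first draw gives $EG_0(\theta_0)\le C+\frac\lambda2|\theta_0-\hat\theta_0|^2+R_0$.
* A move has mean $\theta_i$, and $G_i$ has Hessian $\lambda I$. Hence $EG_i(\theta_{i+1})=G_i(\theta_i)+\frac\lambda2E|\theta_{i+1}-\theta_i|^2$.
* If the play continues, $\theta_{i+1}$ is fixed before the next draw. Claim 2 then gives $EG_{i+1}(\theta_{i+1})\le G_i(\theta_{i+1})+c_i+R_{i+1}$.
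* If the play ends, (6.2) gives $\Phi\le G_i(\theta_{i+1})+c_i$.

Summing, we obtain (2.1) with $E\sum R_i$ added to its right-hand side. The stopped martingale satisfies $E|\theta_i-\hat\theta_0|^2\le|\theta_0-\hat\theta_0|^2+EQ$. Taking $\sum\delta_i\le\varepsilon/2$ gives the pair $(C+\varepsilon,\lambda+\varepsilon)$. If $\Theta$ is bounded, we can make $\sum R_i\le\varepsilon$.

The last assertion follows because every adaptive controller is a scheduled controller. ◁

**Proof of Theorem 4.2:** We construct a scheduled controller and apply Theorem 4.1. Let $\kappa>\max(1,2L_0)$. The controller simulates a guide $z$, with $z(0)=x_0$, $e=x-z$, and
$$\dot z=f(z,u)+g(z,u)\theta_i+\hat d,\qquad \hat d=\kappa e(\tau_i),\qquad t\in[\tau_i,\tau_{i+1}).$$
The input $u$ is produced by the given controller with current reading, acting on the guide. The same input is applied to the plant.

Let $\tau_{i+1}$ be the first time at which $t-\tau_i$ or $\int_{\tau_i}^t|g(z,u)|^2ds$ reaches $1/\kappa$. This time and the input up to it are known at $\tau_i$, so they form a mode.

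If an environment ends the play inside a stage, complete that stage with $d=0$. This leaves $\|d\|$ and $Q$ unchanged and does not decrease $\|q(x,u)\|$. Norms below refer to the completed play.

We have $\dot e=v-\hat d$, where $v$ is the sum of $d$, of $g(z,u)(\theta_{i+1}-\theta_i)$, and of a term bounded by $L_0|e|$. Let $\alpha_i=\kappa(\tau_{i+1}-\tau_i)\le1$. Then
$$e(\tau_{i+1})=(1-\alpha_i)e(\tau_i)+\int_{\tau_i}^{\tau_{i+1}}v\,dt.$$
Convexity and the Cauchy–Schwarz inequality give
$$\kappa|e(\tau_{i+1})|^2+\int_{\tau_i}^{\tau_{i+1}}|\hat d|^2dt\le\kappa|e(\tau_i)|^2+\int_{\tau_i}^{\tau_{i+1}}|v|^2dt.$$
Thus $\|\hat d\|\le\|v\|$. Within a stage, $|e(t)|\le|e(\tau_i)|+\int_{\tau_i}^t|v|ds$, so $\|e\|\le2\|v\|/\kappa$. It follows that

$$\|v\|\le(1-2L_0/\kappa)^{-1}\big(\|d\|+\sqrt{Q/\kappa}\big). \tag{6.4}$$

The guide's parameter jumps to $\theta_{i+1}$ at the previously fixed time $\tau_{i+1}$. Before that time, the guide does not depend on the move made in stage $i$. So the guide faces an admissible environment, and $Y=\|q(z,u)\|$ satisfies

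$$EY^2\le C+\gamma^2E\|v\|^2+\frac\lambda2\big(|\theta_0-\hat\theta_0|^2+EQ\big). \tag{6.5}$$

Let $N$ be the number of events before the original end time $\tau$. Each complete stage has $\int(1+|g(z,u)|^2)dt\ge1/\kappa$. Hence $N\le\kappa(1+L_0)(\tau+1)+\kappa L_0Y^2$. Define
$$\tilde\Phi=\Phi+\kappa^{-2}\max\big(0,\ N-\kappa(1+L_0)(\tau+1)\big).$$
Then

$$\tilde\Phi\le\big(Y+2L_0\|v\|/\kappa\big)^2+L_0Y^2/\kappa. \tag{6.6}$$

As $\kappa\to\infty$, (6.4) and (6.6) give
$$\|v\|^2\le(1+o(1))\|d\|^2+o(1)Q,\qquad \tilde\Phi\le(1+o(1))Y^2+o(1)\|v\|^2,$$
uniformly over environments. By (6.5), for large $\kappa$ our scheduled controller achieves $(C+\varepsilon/2,\lambda+\varepsilon/2)$ for $\tilde\Phi$ and $w=\gamma^2+\varepsilon$. Theorem 4.1 and $\Phi\le\tilde\Phi$ give the required adaptive controller.

Finally, let $\theta$ be constant, end the play at $\min(T,\tau_j)$, and let $j\to\infty$. The bound on $E\tilde\Phi$ shows that the number of events before $T$ has finite expectation. ◁

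**Proof of Lemma 3.1:** Since $F$ is continuous and $\mu$-strongly concave on $\Theta$, it has a unique maximizer. This maximizer satisfies

$$\langle\nabla F(\bar\theta),\vartheta-\bar\theta\rangle\le0\quad\text{for all }\vartheta\in\Theta. \tag{6.7}$$

Strong concavity and (6.7) give (3.5).

Let $F_1,F_2$ correspond to two values of $(t,x,\eta)$, with maximizers $\bar\theta_1,\bar\theta_2$. Adding the two inequalities (6.7) and using strong concavity, we get
$$\mu|\bar\theta_1-\bar\theta_2|\le|\nabla F_1(\bar\theta_1)-\nabla F_2(\bar\theta_1)|.$$
This shows that $\bar\theta$ is continuous, and then that it is locally Lipschitz. Moreover,
$$(F_2-F_1)(\bar\theta_1)\le\max F_2-\max F_1\le(F_2-F_1)(\bar\theta_2).$$
So $\max F$ is $C^1$, and its derivatives are computed with $\bar\theta$ held fixed.

Since $W=\max F+\psi(\theta)-\langle\eta,\theta\rangle$, we obtain
$$\dot W=\partial_tU+\partial_xU(f+g\theta+d)+\langle\bar\theta-\theta,\dot\eta\rangle+\langle\nabla\psi(\theta)-\eta,\dot\theta\rangle,$$
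with $U$ evaluated at $\bar\theta$. By (3.4) and (6.7), $\langle\bar\theta-\theta,\dot\eta\rangle\le\partial_xU\,g(\bar\theta-\theta)$. This gives (3.6). ◁

**Proof of Theorem 4.3:** (a) The maximizer $\bar\theta$ in (1.2) is unique and solves $\partial_\theta V(\bar\theta,x)=\lambda(\bar\theta-\hat\theta)$. It is $C^1$ by the implicit function theorem. Hence
$$\partial_xV_a=\partial_xV(\bar\theta,x),\qquad \partial_{\hat\theta}V_a=\lambda(\bar\theta-\hat\theta),$$
$$\partial^2_{\hat\theta}V_a=\lambda^2(\lambda I-\partial_\theta^2V)^{-1}-\lambda I>-\lambda I.$$
So $V_a$ is $C^2$, and (4.1) is the CLF inequality for $V$ at $\bar\theta$. The function $V_a$ is proper because $V_a\ge V$ and $V_a(\hat\theta,0)=0$.

(b) The minimum in (4.2) is attained, and each minimizer satisfies $\frac\lambda2|\vartheta-\hat\theta|^2\le V(\vartheta,x)\le V_a(\vartheta,x)$. It follows that $V$ is locally Lipschitz and proper. The function $V-\frac\lambda2|\vartheta|^2$ is a minimum of affine functions of $\vartheta$, so it is concave.

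At a minimizer, $\vartheta=\hat\theta+\lambda^{-1}\partial_{\hat\theta}V_a(\hat\theta,x)$. Also, $V_a(\hat\theta,\cdot)+\frac\lambda2|\vartheta-\hat\theta|^2$ majorizes $V(\vartheta,\cdot)$, with equality at $x$. Therefore (4.1) gives a negative upper Dini derivative.

If $V_a$ is regular, the minimized function has a positive definite Hessian. The minimizer is then unique and $C^1$, so $V$ is $C^2$, with
$$\partial_\theta^2V=\lambda I-\lambda^2(\lambda I+\partial^2_{\hat\theta}V_a)^{-1}<\lambda I.$$
Finally, $V(\vartheta,x)-\frac\lambda2|\vartheta-\hat\theta|^2\le V_a(\hat\theta,x)$, with equality at $\vartheta=\hat\theta+\lambda^{-1}\partial_{\hat\theta}V_a$. This proves (1.2). ◁

**Proof of Theorem 4.4:** By (H3), $|\partial_\theta U|\le L(|\vartheta|)$ and $\partial_\theta^2U\le L(|\vartheta|)I$. So Lemma 3.1 applies with $\mu=1$. From (2.2) and (3.6),

$$\dot W\le-2\sigma+\frac{\gamma(|d|)}{V(\bar\theta,x)+r}+|\nabla\psi(\theta)-\eta|\,|\dot\theta|. \tag{6.8}$$

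Let $B$ be any bound on $|\partial_\theta U(t,\bar\theta,x)-\nabla\psi(\bar\theta)|$ along the solution. For $\eta\ne0$, (3.4) gives $\frac d{dt}|\eta|\le|b|-(1+|b|)(|\eta|-B)$. Hence

$$|\eta|\le\max(|\eta_0|,B+1). \tag{6.9}$$

(a) Here $W(t)\le W(0)-2\sigma t$. Using (3.5) at times $0$ and $t$, we get
$$\ln\big(V(\theta,x(t))+r(t)\big)+\tfrac12|\bar\theta(t)-\theta|^2\le\ln\big(M(V(\theta,x_0)+r_0)\big)-2\sigma t.$$
This proves (4.4). Since $\ln r(t)=\ln r_0-2\sigma t$, it also bounds $\bar\theta$, and then (6.9) bounds $\eta$. By (H2), the closed-loop vector field is bounded along the solution on bounded time intervals. The solution is therefore global.

(b) We may take $B=L+\lambda R$. Then $|\eta|\le\lambda(R+1)$ and $|\nabla\psi(\theta)-\eta|\le\rho$. By (3.5),
$$0\le W-U(t,\theta,x)\le\ln M.$$
Convexity of $\psi$ gives
$$W-U(t,\bar\theta,x)\le\langle\nabla\psi(\theta)-\eta,\theta-\bar\theta\rangle\le2R\rho\le\ln M.$$
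Multiplying (6.8) by $e^W$, we obtain
$$\frac d{dt}e^W\le\big(-2\sigma+\rho|\dot\theta|\big)e^W+M\gamma(|d|).$$
Integration gives (4.5). By (H3), $V(\theta(t),x)\ge e^{-2LR}V(\theta(0),x)$. So $x$ is bounded on bounded intervals, and the solution is global as in (a). ◁

**Proof of Corollary 4.5:** Let $P(\vartheta)>0$ be the stabilizing solution of
$$(A+\sigma I)'P+P(A+\sigma I)-PBB'P+I=0.$$
It is smooth in $\vartheta$ by the implicit function theorem, because the linearized equation is a Lyapunov equation with a Hurwitz matrix. With $V=x'Px$ and $k=-B'Px$, the nominal loop satisfies $\dot V\le-2\sigma V+|Pd|^2$. Compactness gives (H1)–(H3).

Put $\zeta=(x,\sqrt r)$. Scaling $\zeta$ by a positive factor adds a constant to $U$. Therefore $u$ is positively homogeneous of degree one in $\zeta$, and the right-hand side of the $\eta$-equation is homogeneous of degree zero. Both are locally Lipschitz for $\zeta\ne0$. The bound $|\eta|\le\lambda(R+1)$ uses only the controller equations, so it remains valid with measurement errors.

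Consequently, replacing $x$ by $x+e$ changes $u$ by $O(|e|)$ and $\dot\eta$ by $O(|e|/|\zeta|)$. Evaluate $W$ at the true state. Its gradient in $x$ is $O(1/|\zeta|)$, and its gradient in $\eta$ has norm at most $2R$. Treating $d$ and $e$ as perturbations of (6.8), we obtain, for some constant $C_1$,
$$\dot W\le-2\sigma+C_1\frac{|d|+|e|}{|\zeta|}.$$
The ratio $e^{W/2}/|\zeta|$ lies between two positive constants. Hence, for some $C_2$,
$$\frac d{dt}e^{W/2}\le-\sigma e^{W/2}+C_2(|d|+|e|).$$
Integration gives global existence and the stated estimate. ◁

## 7. Concluding Remarks

A controller that tolerates martingale drift of a measured parameter does not need the measurement. In the smooth case, such tolerance follows from semiconcavity of the Lyapunov family, and the adaptive controller is given by a formula.

The results have the following limits.

(i) The equivalence is exact for martingale drift. If only constant parameters are of interest, the conditions are sufficient but not necessary, as Example 5.3 shows.

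(ii) The identifier of Theorem 4.1 is defined through a worst-case value function. We make no claim that it can be computed efficiently.

(iii) For arbitrary controllers with current reading, separation is proved only for globally Lipschitz plants and $L^2$ criteria.

(iv) Measurement errors are treated only for linear plants, and output feedback is not treated.
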